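\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{``Doubly-magic'' trapping on the $M_F=0$ clock transition of alkalis\\ with one linearly polarized laser}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Optical traps shift the hyperfine clock transition of alkali atoms. The known ways of removing this shift while keeping the transition insensitive to magnetic fields need a multiphoton transition, one special trap depth, or a compensating field of tuned strength. For the $M_F=0$ transition in a single linearly polarized beam, magic wavelengths are generally held not to exist. Here I show that they do exist, near the Rydberg doublets of the principal series, and that every alkali has them. They are magic for both intensity and magnetic field, at all trap depths. I derive their positions in closed form, and show that two tones also remove the sensitivity to laser frequency. The traps are ultraviolet and repulsive. For the transition that defines the SI second, the estimated photon scattering near 323~nm is comparable to that of a 1064-nm trap.
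\end{abstract}

\maketitle

A trap lets one interrogate an atom for seconds, but it also moves the levels being measured. The shift follows the local laser intensity, so it varies from atom to atom and from shot to shot. Optical lattice clocks avoid this by working at a ``magic'' wavelength, where the two clock levels have equal polarizabilities~\cite{Ye}. The attraction of that solution is that only a frequency has to be set.

No such wavelength has been available for the $M_F=0$ hyperfine transitions of alkalis, which define the second and store most neutral-atom qubits. Rosenbusch \emph{et al.}~\cite{Rosenbusch} computed the differential polarizability of Cs to first order in the hyperfine interaction, confirmed it at two wavelengths, and found no zero. Later work has therefore offset the shift against some other effect.

One choice is the vector light shift. With a bias field it can cancel the shift of the $M_F=0$ transition, but the transition then becomes sensitive to that field~\cite{Lundblad,Parks}. Derevianko~\cite{Derevianko} removed both sensitivities by moving to $M_F\to-M_F$ transitions. His ``doubly-magic'' points hold at any intensity, but they need four or more photons and a tuned degree of circular polarization. They exist in Cs, $^{85}$Rb and Fr, are narrowly missed in $^{87}$Rb~\cite{Derevianko,Chicireanu}, and are absent in $^7$Li, $^{23}$Na and $^{39}$K.

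A second choice is the fourth-order Stark shift. It gives doubly-magic conditions for the $M_F=0$ transition~\cite{Carr}, and ``triply-magic'' ones that include the laser frequency~\cite{Li}, but only at one intensity. A third is an auxiliary laser, tuned between the hyperfine components of a D line~\cite{Kaplan} or near a two-photon resonance~\cite{Radnaev}. The cancellation then rests on the power of that laser. Reference~\cite{Saffman} gives a recent review.

In this paper I show that none of these additions is necessary. A single linearly polarized laser is doubly magic for the one-photon $M_F=0$ transition, at every intensity, when it is tuned to certain points near a Rydberg $nP$ doublet. I use the sign reversal between hyperfine components that underlies Refs.~\cite{Kaplan,Li}, and an argument akin to that for tune-out wavelengths~\cite{LeBlanc}. The new observation is that the two members of a Rydberg doublet cancel each other's differential shift.

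{\em Formalism ---}
Let $|F'\rangle$ and $|F\rangle$ be the upper and lower clock states of the ground $S_{1/2}$ level, separated by the frequency $\nu$. The trapping field $E_L\hat z\cos(2\pi\nu_Lt)$ is parallel to the bias field $B$. As in Ref.~\cite{Derevianko}, ``magic at every intensity'' means that the electric-dipole clock shift of order $E_L^2$ vanishes. Higher orders and multipoles are estimated at the end.

For $M_F=0$ the magnetic condition follows from symmetry. The Hamiltonian conserves $F_z$. A reflection in the $xz$ plane leaves the atom and the laser field unchanged, and reverses both $B$ and $F_z$. It maps the $M_F=0$ sector at $B$ onto the same sector at $-B$, so that
\begin{equation}
\nu(B,E_L)=\nu(-B,E_L)
\label{even}
\end{equation}
to all orders. Thus $B=0$ is magic at every intensity, and there is no cross term linear in $B$. In practice one applies the same milligauss bias as in a fountain clock.

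It remains to cancel the Stark shift,
\begin{equation}
\delta\nu=-\frac{\delta\alpha}{h}\left(\frac{E_L}{2}\right)^2,
\qquad \delta\alpha=\alpha_{F'}-\alpha_F .
\end{equation}
The polarizability of either clock state $g$ is
\begin{equation}
\alpha_g=\sum_e\frac{|\langle e|d_z|g\rangle|^2}{h}
\left[\frac1{\nu_{eg}-\nu_L}+\frac1{\nu_{eg}+\nu_L}\right].
\label{alpha}
\end{equation}
I take $e$ and $g$ to be exact eigenstates of the atom, with correlations and the hyperfine and Zeeman interactions included. Below the ionization threshold $\delta\alpha$ is real and is continuous except at the resonances. I call a resonance an upper pole if it belongs to $|F'\rangle$ and a lower pole if it belongs to $|F\rangle$.

All numerators in Eq.~(\ref{alpha}) are nonnegative. Hence $\delta\alpha\to-\infty$ just above an upper pole and $\delta\alpha\to+\infty$ just below one. For a lower pole the signs are reversed. By continuity, \emph{$\delta\alpha$ passes through zero between any two consecutive poles of the same kind}. The crossing is upward between upper poles and downward between lower ones.

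The low-lying doublets give no useful zeros of this type. Each fine-structure line produces its upper poles and then, $\nu$ higher, its lower poles, so the two kinds alternate. The only adjacent poles of one kind are hyperfine components of a single excited level. On the D lines these lie at most a few hundred linewidths apart.

The order changes higher in the series. Let $\Delta$ be the fine-structure splitting of the doublet $nP_{1/2,3/2}$, $w$ the small spread due to its hyperfine and Zeeman structure, and $S$ the distance to the next doublet. The upper poles of the doublet fill an interval of length at most $\Delta+w$. The lower poles fill the same interval displaced by $\nu$. Suppose that
\begin{equation}
\Delta+w<\nu<S-\Delta-w .
\label{order}
\end{equation}
The first inequality makes the two intervals disjoint. The second keeps the poles of other doublets out of them. Within each interval a $P_{1/2}$ pole is then followed by a $P_{3/2}$ pole of the same kind. \emph{The doublet therefore carries at least two magic frequencies, with crossings in opposite directions.} This conclusion does not depend on the size of any matrix element or on the nonresonant terms. Natural widths only round off the poles.

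Condition~(\ref{order}) can be met in every alkali. With $n^*$ the effective quantum number, $S\approx2\,\mathrm{Ry}/n^{*3}$, while $\Delta/S$ equals the difference of the two quantum defects. This difference ranges from $10^{-5}$ in Li to $0.033$ in Cs~\cite{Gallagher}. The condition thus holds while $n^*$ varies by a factor of three or more.

The counting of poles did not use the value of $M_F$. It also gives Stark-magic frequencies for every $M_F\to-M_F$ transition at its magic field~\cite{Derevianko}. This covers the two-photon transition of $^{87}$Rb at 3.23~G. It also covers the one-photon $1/2\leftrightarrow-1/2$ transitions of $^6$Li and $^{40}$K, which have no $M_F=0$ states.

To locate the zeros, I now neglect $w$ and the hyperfine corrections to the dipole matrix elements. Let $\Pi_J$ project on the level $nP_J$. The operator $d_z\Pi_Jd_z$ has parts of rank 0 and 2, and the second vanishes in an $S_{1/2}$ level. Both clock states therefore have the same line strength
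\begin{equation}
s_J=\frac{|\langle nP_J\|d\|S_{1/2}\rangle|^2}{6h}.
\end{equation}
Write $s=s_{1/2}$ and $\rho=s_{3/2}/s_{1/2}$, and let $x$ be the detuning of the laser from the midpoint of the two $P_{1/2}$ poles. The resonant terms of Eq.~(\ref{alpha}) are
\begin{equation}
\frac{s}{\mp\nu/2-x}+\frac{\rho s}{\Delta\mp\nu/2-x},
\end{equation}
with the upper sign for $|F'\rangle$. Their difference gives
\begin{equation}
\delta\alpha=\frac{s\nu}{x^2-\nu^2/4}
+\frac{\rho s\nu}{(\Delta-x)^2-\nu^2/4}+\beta ,
\label{model}
\end{equation}
where $\beta$ collects the nonresonant terms and is small, as estimated below.

Equation~(\ref{model}) shows why these zeros do not appear in Ref.~\cite{Rosenbusch}. To first order in the hyperfine interaction one drops $\nu^2/4$ from the denominators, and both terms become positive. That is accurate in the spectral range studied there, but it erases the window $|x|<\nu/2$ in which the first term is negative.

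For $\beta=0$ the magic condition is the quadratic equation
\begin{equation}
(1+\rho)x^2-2\Delta x+\Delta^2-(1+\rho)\frac{\nu^2}{4}=0 .
\label{quad}
\end{equation}
Its roots are
\begin{equation}
x_\pm=\frac{\Delta\pm\sqrt{\rho(\Delta_c^2-\Delta^2)}}{1+\rho},
\qquad
\Delta_c=\frac{1+\rho}{2\sqrt\rho}\,\nu .
\label{roots}
\end{equation}
\emph{An isolated doublet has magic frequencies if and only if $\Delta\le\Delta_c$.} (At exactly $\Delta=\nu$ one root merges with a pole and is lost.) Since $\Delta_c\ge\nu$, this extends condition~(\ref{order}) to lower $n$. For $\Delta>\nu$ and $\rho>1$ the criterion reads
\begin{equation}
\rho\ge\rho_c=\left(q+\sqrt{q^2-1}\right)^2,\qquad q=\Delta/\nu .
\label{rhoc}
\end{equation}

These additional zeros survive a nonzero $\beta$. For $\Delta>\nu$, $\delta\alpha\to-\infty$ at both edges of the window, so two zeros exist as soon as $\delta\alpha>0$ at one interior point. Taking $x=0$, it suffices that
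\begin{equation}
\frac{\rho s\nu}{\Delta^2-\nu^2/4}-\frac{4s}{\nu}>|\beta| .
\label{robust}
\end{equation}

The sensitivity to the laser frequency can be removed as well. Put Eq.~(\ref{model}) with $\beta=0$ over a common denominator. The numerator is $s\nu(1+\rho)(x-x_+)(x-x_-)$, and at either root the denominator equals $-\rho(x_\pm^2-\nu^2/4)^2$. Hence
\begin{equation}
\delta\alpha'(x_\pm)=\mp\frac{2s\nu\sqrt{\rho(\Delta_c^2-\Delta^2)}}
{\rho\,(x_\pm^2-\nu^2/4)^2}.
\label{slope}
\end{equation}
The slopes have opposite signs, and both vanish as $\Delta\to\Delta_c$.

Now split the laser into two tones at $x_\pm$, with the same polarization and with intensities $I_\pm$. Their shifts add. The beat note does not couple the two $M_F=0$ states, which have opposite parity under the reflection used in Eq.~(\ref{even}). Choose
\begin{equation}
\frac{I_+}{I_-}=\left(\frac{x_+^2-\nu^2/4}{x_-^2-\nu^2/4}\right)^2 .
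\label{ratio}
\end{equation}
A drift of the laser moves both tones together and now has no first-order effect. \emph{The trap is triply magic at every total intensity.} Each tone is magic by itself, so an error in the ratio~(\ref{ratio}) causes no shift either. It only restores part of the slope.

{\em Results ---}
Table~\ref{t1} gives, for six common isotopes, one of the lowest doublets that satisfy Eq.~(\ref{order}). These entries rest on level positions alone. The zeros nearest the threshold $\Delta_c$ are more useful, because they lie far from all poles. To place them one needs $\rho$.

\begin{table}[t]
\caption{Doublets that satisfy Eq.~(\ref{order}) and so carry doubly-magic wavelengths for the $M_F=0$ transition. Splittings and vacuum wavelengths follow from Refs.~\cite{Gallagher,LiRb,Deiglmayr}.\label{t1}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Atom & $\nu$, GHz & $n$ & $\Delta$, GHz & $\lambda$, nm\\
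\hline
$^{7}$Li & 0.804 & 5 & 0.61 & 256.3\\
$^{23}$Na & 1.772 & 16 & 1.55 & 244.1\\
$^{39}$K & 0.462 & 38 & 0.42 & 286.3\\
$^{85}$Rb & 3.036 & 34 & 2.82 & 297.8\\
$^{87}$Rb & 6.835 & 27 & 6.02 & 298.5\\
$^{133}$Cs & 9.193 & 33 & 8.40 & 319.7\\
\end{tabular}
\end{ruledtabular}
\end{table}

Cesium is the most favorable case, because a Cooper minimum suppresses its $nP_{1/2}$ lines~\cite{Raimond}. The reduced matrix elements for $(P_{1/2},P_{3/2})$ are $(0.01624,\,0.07216)$ a.u.\ at $n=10$ and $(0.002977,\,0.02506)$ a.u.\ at $n=14$ (Ref.~\cite{Sansonetti}, as tabulated in Ref.~\cite{Li}). So $\rho$ rises from 20 to 71 over this range. It keeps rising, to about $10^4$ near the series limit~\cite{Raimond,Hankin}. At $n=22$, Eq.~(\ref{rhoc}) requires only $\rho\ge53$. The magic wavelengths therefore extend down to $n=22$ even if $\rho$ grew no further beyond $n=14$.

For numerical estimates I extrapolate $\rho^{-1/2}$ and $n^{*3}s_{3/2}$ linearly in the binding energy through the $n=10$ and 14 values. At $n=20$ this gives $\rho\approx150$ and $s_{3/2}\approx115$~a.u.\,GHz, and the threshold is already passed. For Rb the measured ratio is about 5~\cite{Liberman,Tong}. The resulting zeros are listed in Table~\ref{t2}. Their positions inherit the uncertainty of $\rho$. For example, $\rho=250$ would move the Cs $n=20$ pair to $-3.3$ and $+3.6$~GHz.

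\begin{table}[t]
\caption{Magic detunings from Eq.~(\ref{roots}) for doublets with $\Delta>\nu$. Frequencies are in GHz. The zeros exist for $\rho\ge\rho_c$; the values of $\rho$ used for $x_\pm$ are estimates.\label{t2}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Atom & $n$ & $\lambda$, nm & $\Delta$ & $\rho_c$ & $\rho$ & $x_-$ & $x_+$\\
\hline
$^{133}$Cs & 20 & 322.59 & 48.24 & 108 & 150 & $-2.1$ & $2.7$\\
$^{133}$Cs & 22 & 321.72 & 34.18 & 53 & 180 & $-3.6$ & $4.0$\\
$^{87}$Rb & 25 & 298.77 & 7.78 & 2.8 & 5 & $-0.5$ & $3.1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The rest of this section consists of order-of-magnitude estimates for the root $x_-$ of Cs at $n=20$. Each resonant term in Eq.~(\ref{model}) is about $0.4$~a.u.\ there. The other doublets, spaced by $S=1.5$~THz, contribute $\pi^2s_{3/2}\nu/3S^2\approx2\times10^{-3}$~a.u.\ to $\beta$. The D lines contribute a similar amount; their effect is $8\times10^{-3}$~a.u.\ at the much closer wavelength of 532~nm~\cite{Rosenbusch}. So $\beta$ is a one-percent correction. At $n=22$ the left side of Eq.~(\ref{robust}) exceeds $0.1$~a.u.\ even for $\rho=71$.

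The common polarizability is the sum of $-62$~a.u.\ from the D lines, $+16$ from the core, $-2$ from the other low doublets and $+2$ from the resonant one. Thus $\alpha\approx-45$~a.u., and atoms are held at intensity minima. The potential, $U=|\alpha|E_L^2/4h$, is 2.1~kHz per kW/cm$^2$. A lattice 40 recoil energies deep (580~kHz) needs about 1~W per beam at a 30-$\mu$m waist, a power already reached near 319~nm~\cite{Wang}. An atom in the lowest band samples $U\approx46$~kHz. The axes of a three-dimensional lattice can use different doublets, so that they do not interfere.

Working near a resonance costs little in scattering. If $\gamma$ is the decay rate of the Rydberg levels and $\delta_J$ the detunings from them, the scattering rate $\Gamma$ obeys
\begin{equation}
\frac{\Gamma}{2\pi U}=\frac{\gamma}{2\pi|\alpha|}\sum_J\frac{s_J}{\delta_J^2}.
\end{equation}
For the more strongly coupled clock state, $|\delta_J|=2.5$ and 46~GHz. With $\gamma/2\pi\approx20$~kHz at room temperature~\cite{Beterov}, the ratio is $8\times10^{-8}$. This means about one inelastic event per 40~s for each lattice axis. Rayleigh scattering adds $\frac43(2\pi/\lambda)^3|\alpha|\approx7\times10^{-8}$ to the ratio, compared with $5\times10^{-8}$ in a 1064-nm trap.

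The residual clock shifts should be compared with the uncompensated shift at 1064~nm, which is about $10^{-4}U$. By Eq.~(\ref{slope}), a 1-kHz error in the laser frequency gives $3\times10^{-9}U$. With two tones, in the ratio $I_+/I_-\approx0.67$, an error of 1~MHz gives only $2\times10^{-9}U$.

Polarization errors enter only in second order, because $M_F=0$ states have no vector shift at $B=0$. The tensor shift comes mainly from the Rydberg hyperfine splitting, about 3.5~MHz~\cite{Deiglmayr}. It is of order $10^{-5}U\sin^2\vartheta$, where $\vartheta$ is the angle between the polarization and $B$. A beam with $\vartheta=90^\circ$ simply has its magic frequency displaced by a few MHz.

The leading fourth-order term arises because the trap light shifts the Rydberg resonances, by an amount of order $U$. This acts like a frequency error and gives roughly $3\times10^{-12}U^2/\mathrm{Hz}$, or 10~mHz in the lattice above. The corresponding coefficient in the triply-magic 1079-nm trap of Ref.~\cite{Li} is $1.7\times10^{-10}/\mathrm{Hz}$.

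The largest residual is the electric-quadrupole coupling to the $19D$ levels, 0.2~THz away. Such lines are about 2000 times weaker than the dipole lines in Rb~\cite{Tong}. Assuming the same for Cs gives an equivalent differential polarizability $\delta\alpha_Q\sim2\times10^{-5}$~a.u. In a travelling wave this only displaces the magic frequency. In a standing wave the shift is proportional to $\delta\alpha\sin^2kz+\delta\alpha_Q\cos^2kz$. Following Ref.~\cite{Katori}, one retunes by about 0.1~MHz so that $\delta\alpha=\delta\alpha_Q$. What remains is a position-independent offset, about $4\times10^{-7}$ of the lattice depth. If needed, it can be cancelled by a travelling wave that carries a fixed fraction $f$ of the intensity and is tuned near the other root, to a total differential polarizability $-\delta\alpha_Q/f$.

The light alkalis are less fortunate. In Li and Na the doublets are strong and closely spaced, so the zeros lie too near resonance for a long-lived trap. For them the result is one of principle.

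To conclude, alkali hyperfine transitions do have magic wavelengths in the sense familiar from optical clocks. One linearly polarized laser makes the $M_F=0$ transition insensitive to both intensity and magnetic field, with no multiphoton drive, special trap depth or tuned amplitude. Two tones add insensitivity to the laser frequency. The price is an ultraviolet, repulsive trap. The existence of the zeros under condition~(\ref{order}) needs no atomic-structure calculation. Their precise positions, and a full clock error budget, require measured line strengths. A Ramsey measurement on Cs, with a laser scanned across the 9.2-GHz window at 322.59 or 321.72~nm, should show the light shift changing sign twice.

\begin{thebibliography}{99}
\bibitem{Ye} J. Ye, H. J. Kimble, and H. Katori, Science \textbf{320}, 1734 (2008).
\bibitem{Rosenbusch} P. Rosenbusch, S. Ghezali, V. A. Dzuba, V. V. Flambaum, K. Beloy, and A. Derevianko, Phys. Rev. A \textbf{79}, 013404 (2009).
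\bibitem{Lundblad} N. Lundblad, M. Schlosser, and J. V. Porto, Phys. Rev. A \textbf{81}, 031611(R) (2010).
\bibitem{Parks} For the extension to ions, see D. Parks \emph{et al.}, arXiv:2606.02543.
\bibitem{Derevianko} A. Derevianko, Phys. Rev. Lett. \textbf{105}, 033002 (2010).
\bibitem{Chicireanu} R. Chicireanu \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 063002 (2011).
\bibitem{Carr} A. W. Carr and M. Saffman, Phys. Rev. Lett. \textbf{117}, 150801 (2016).
\bibitem{Li} G. Li \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 253602 (2019), and Supplemental Material.
\bibitem{Kaplan} A. Kaplan, M. F. Andersen, and N. Davidson, Phys. Rev. A \textbf{66}, 045401 (2002).
\bibitem{Radnaev} A. G. Radnaev \emph{et al.}, Nature Phys. \textbf{6}, 894 (2010).
\bibitem{Saffman} M. Saffman, arXiv:2608.30783.
\bibitem{LeBlanc} L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A \textbf{75}, 053612 (2007).
\bibitem{Gallagher} T. F. Gallagher, \emph{Rydberg Atoms} (Cambridge University Press, 1994).
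\bibitem{LiRb} W. Li, I. Mourachko, M. W. Noel, and T. F. Gallagher, Phys. Rev. A \textbf{67}, 052502 (2003).
\bibitem{Deiglmayr} J. Deiglmayr \emph{et al.}, Phys. Rev. A \textbf{93}, 013424 (2016).
\bibitem{Raimond} J. M. Raimond \emph{et al.}, J. Phys. B \textbf{11}, L765 (1978).
\bibitem{Sansonetti} J. E. Sansonetti, J. Phys. Chem. Ref. Data \textbf{38}, 761 (2009).
\bibitem{Hankin} A. M. Hankin \emph{et al.}, Phys. Rev. A \textbf{89}, 033416 (2014).
\bibitem{Liberman} S. Liberman and J. Pinard, Phys. Rev. A \textbf{20}, 507 (1979).
\bibitem{Tong} D. Tong \emph{et al.}, Phys. Rev. A \textbf{79}, 052509 (2009).
\bibitem{Wang} J. Wang, J. Bai, J. He, and J. Wang, J. Opt. Soc. Am. B \textbf{33}, 2020 (2016).
\bibitem{Beterov} I. I. Beterov, I. I. Ryabtsev, D. B. Tretyakov, and V. M. Entin, Phys. Rev. A \textbf{79}, 052504 (2009).
\bibitem{Katori} H. Katori, K. Hashiguchi, E. Yu. Il'inova, and V. D. Ovsiannikov, Phys. Rev. Lett. \textbf{103}, 153004 (2009).
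\end{thebibliography}

\end{document}
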